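\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\U}{{\rm U}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\osp}{{\mathfrak{osp}}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Lie}{\operatorname{Lie}}
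\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cD}{{\mathscr D}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cT}{{\mathscr T}}

\begin{document}
\title[Invariant theory of quantum groups and supergroups]
{First fundamental theorems of invariant theory for all quantum groups and for typical modules of quantum supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be any nontrivial Weyl module for the quantum group $\U_q(\fg)$ of any simple Lie algebra. We show that an endomorphism of $V^{\ot r}$ is a linear combination of images of ribbon graphs without coupons if and only if it is fixed by the Dynkin diagram automorphisms which preserve $V$. This holds for all $r$ at once, for every complex $q$ outside a finite set of roots of unity, and in all large characteristics. Over the field of Laurent series, we prove the same statement for every typical module of the quantum supergroups of $\fsl_{m|n}$ ($m\ne n$), $\osp_{m|2n}$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$. It follows that skein modules of all Lie types are spanned by links. The proofs compare ribbon graphs with chord diagrams by means of the Knizhnik--Zamolodchikov equation.
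\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A module $V$ for a quantum group or supergroup determines a tensor functor from the category of ribbon graphs to the category of modules \cite{RT}. This functor produces the quantum invariants of knots, and it also produces homomorphisms between tensor powers of $V$ and $V^*$. The first fundamental theorem (FFT) of invariant theory for $V$, in its categorical form, says that there are no other homomorphisms.

Such theorems have been proved for one family of modules at a time. The natural modules of the classical types lead to the Hecke and Birman--Wenzl--Murakami algebras \cite{J,W90}, and roots of unity are treated in \cite{DPS,Hu} for types $A$ and $C$. Lehrer and R.~B.~Zhang \cite{LZ} dealt with the strongly multiplicity free modules, among them the simple modules of $\fsl_2$ and the $7$-dimensional module of $G_2$. Wenzl \cite{W03} obtained results in type $E$ using an additional generator; see \cite{Pin} for a recent account of what is known. For quantum supergroups, Lehrer, H.~Zhang and R.~B.~Zhang \cite{LZZ} proved the FFT for the natural modules of $\gl_{m|n}$ and $\osp_{2\ell+1|2n}$, and in a range of degrees for $\osp_{2\ell|2n}$. Marin and Wagner \cite{MW} treated the four dimensional typical modules of $\fsl_{2|1}$. For other modules, the usual course is to enlarge the category of diagrams by vertices adapted to the Lie type, as in the theory of webs \cite{Ku,CKM,BER}.

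This paper shows that the FFT holds for every Lie type and every highest weight, with no added vertices. There are two evident constraints. A ribbon graph preserves the number of factors $V$ minus the number of factors $V^*$, and its image is fixed by every symmetry of $\fg$ which preserves $V$. We prove that these are the only constraints.

Let $\fg$ be a simple Lie algebra and $V$ the Weyl module with highest weight $\lambda\neq0$. Let $\Gamma$ be the group of Dynkin diagram automorphisms which fix $\lambda$. Theorem \ref{thm:main} provides an integer $N$, depending only on $\fg$ and $\lambda$, with the following property. Over any field of characteristic $0$ or greater than $N$, if $q^j\ne1$ for $1\le j\le N$, then
\[
\End_{\U_q(\fg)}(V^{\ot r})^\Gamma=\text{span of the images of ribbon graphs}\quad\text{for all } r .
\]
The theorem also covers mixed tensor powers, and several modules at a time. The group $\Gamma$ is trivial for every $\lambda$ in types $A_1$, $B$, $C$, $E_7$, $E_8$, $F_4$ and $G_2$. Since $N$ is independent of $r$, the result applies at roots of unity in degrees where $V^{\ot r}$ is far from semisimple. We do not compute $N$.

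For the quantum supergroups listed in the abstract, Theorem \ref{thm:super} gives the same conclusion over $\C((t))$ for all typical modules. For an atypical simple module it gives less, namely all the $\Gamma$-invariant homomorphisms which factor through a projective module.

Three consequences are drawn in Section \ref{sect:appl}. The $\Gamma$-invariant endomorphisms of $V^{\ot r}$ are spanned by partial traces of braids. Away from roots of unity, all relations among them are determined by the link invariant of $V$. Finally, skein modules of $3$-manifolds are spanned by links. The last statement is false at $q=1$, for instance in type $E_8$.

The proof has three steps. First, the classical invariants are spanned by chord diagrams, because the Casimir tensor has a closed orbit. For Lie algebras this can be deduced from Schrijver's theorem \cite{S08}; see also \cite{AMR,S15,DM} for related results. The passage from the general linear supergroup to the stabiliser of a tensor follows the idea of \cite{DLZ}, and we combine it with projectivity. Second, ribbon graphs and chord diagrams span the same spaces in Drinfeld's category. Using this category to transport an FFT is the strategy of \cite{LZZ}. To reach every $q$ which is not a root of unity, we use a degree argument familiar from the Riemann--Hilbert problem \cite{AB}. Third, a finiteness theorem over a localisation of $\Z[q^{\pm1}]$ reduces all tensor degrees to finitely many. The induction in this step is modelled on the light ladders of Elias \cite{El} and the cellular bases of Andersen, Stroppel and Tubbenhauer \cite{AST}.

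Section \ref{sect:setting} fixes notation and recalls the equivalences of categories which we use. Sections \ref{sect:classical}, \ref{sect:KZ} and \ref{sect:integral} carry out the three steps, and Section \ref{sect:appl} contains the applications. The appendix lists the standard facts about Weyl modules which are needed.

\section{Quantum groups, quantum supergroups and ribbon graphs}\label{sect:setting}

\subsection{Ribbon graphs}\label{sect:ribbon}
Fix $k\ge1$. A \emph{word} is a finite sequence of letters $a^+$ and $a^-$ with $1\le a\le k$. Its \emph{degree} is the vector in $\Z^k$ whose $a$-th entry is the number of letters $a^+$ minus the number of letters $a^-$. For a commutative ring $\K$, let $\cH(\K)$ be the $\K$-linear category of directed ribbon graphs coloured by $1,\dots,k$. We allow no coupons, so a ribbon graph is a framed oriented tangle. The objects of $\cH(\K)$ are the words. There are no ribbon graphs between words of different degrees.

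Let $V_1,\dots,V_k$ be objects of a $\K$-linear ribbon category. For a word $w$, let $V_w$ be the tensor product obtained by substituting $V_a$ for $a^+$ and $V_a^*$ for $a^-$. By \cite{RT} there is a ribbon functor $\cF$ on $\cH(\K)$ with $\cF(w)=V_w$. Denote its image by
\[
\cT(w,w')\subseteq\Hom(V_w,V_{w'}).
\]
Thus $\cT$ is the smallest linear subcategory, closed under tensor products, which contains the braidings, their inverses, and the two evaluations and two coevaluations of each $V_a$. In a non-strict category we bracket the words, and include the associators and their inverses.

Suppose that $\K$ is a field and $\End(V_a)=\K$ for all $a$. Then each evaluation or coevaluation spans its homomorphism space. Hence $\cT$ depends only on the braided structure, and is preserved by fully faithful braided tensor functors.

\subsection{Quantum groups}\label{sect:qg}
Let $\fg$ be a simple complex Lie algebra with weight lattice $\Lambda$ and set of dominant weights $\Lambda^+$. Normalise the invariant form so that short roots have square length $2$, and fix an integer $D>0$ with $D(\Lambda,\Lambda)\subseteq\Z$. Put $q=v^D$. For a commutative $\Z[v^{\pm1}]$-algebra $\K$, let $\U_\K$ be Lusztig's divided power form of the quantum group \cite{Lus}. A $\U_\K$-module will always be an integrable weight module. Those which are free of finite rank over $\K$ form a ribbon category. We write $\Delta(\lambda)$ and $\nabla(\lambda)$ for the Weyl and dual Weyl modules, and $\lambda^*=-w_0\lambda$.

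Fix nonzero $\lambda_1,\dots,\lambda_k\in\Lambda^+$ and set $V_a=\Delta(\lambda_a)$. Let $\Gamma$ be the group of Dynkin diagram automorphisms which fix every $\lambda_a$. It acts on $\U_\K$ by permuting the generators. It acts compatibly on $V_a$, fixing the highest weight vector, and hence on each $\Hom_{\U_\K}(V_w,V_{w'})$. This action respects composition and tensor products, and fixes the braidings and duality maps.

\begin{definition}
Let $\Inv_\K(w,w')=\Hom_{\U_\K}(V_w,V_{w'})^\Gamma$ if $\deg w=\deg w'$, and let $\Inv_\K(w,w')=0$ otherwise.
\end{definition}

Writing $\cT_\K$ for the image of $\cF$, we have $\cT_\K\subseteq\Inv_\K$. The FFT is the reverse inclusion.

\subsection{Lie superalgebras and Drinfeld's category}\label{sect:Drinfeld}
Now let $\fg$ be a simple Lie algebra or one of the Lie superalgebras
\begin{equation}\label{eq:list}
\fsl_{m|n}\ (m\ne n),\quad \osp_{m|2n},\quad D(2,1;\alpha),\quad G(3),\quad F(4).
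\end{equation}
We use the following facts from \cite{K77,K78}. The algebra $\fg$ is simple, it has a nondegenerate even invariant form, and all its derivations are inner. If $\fg_{\bar1}\ne0$, then either $\fg_{\bar1}$ is a simple $\fg_{\bar0}$-module, or it is the sum of two simple modules $\fg_\pm$, on which a central element $d\in\fg_{\bar0}$ acts by $\pm1$. Let $\cC$ be the category of finite dimensional $\fg$-modules which are semisimple over $\fg_{\bar0}$, with even homomorphisms. Typical simple modules are projective in $\cC$. The tensor product of a projective object with any object is projective. For a Lie algebra, we regard all simple modules as typical.

Let $\Omega\in\fg\ot\fg$ be the Casimir tensor of the form, and $\Omega_{X,Y}$ its action on $X\ot Y$. Let $\tau$ be the graded flip. We consider two cases:
\begin{itemize}
\item the \emph{formal case}, where $\K=\C((t))$ and $\hbar=t/2\pi i$;
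\item the \emph{numerical case}, where $\fg$ is a Lie algebra, $\K=\C$ and $\hbar\in\C\setminus\Q$.
\end{itemize}
In the numerical case the eigenvalues of $\Omega_{X,Y}$ are rational. For operators $A$ and $B$, consider the equation
\begin{equation}\label{eq:KZ}
\frac{dF}{dz}=\hbar\left(\frac Az+\frac B{z-1}\right)F .
\end{equation}
Let $F_0\sim z^{\hbar A}$ and $F_1\sim(1-z)^{\hbar B}$ be its solutions on $(0,1)$ normalised at $0$ and $1$, and put $\Phi(A,B)=F_1^{-1}F_0$. Drinfeld's category $\cC_\hbar$ has the objects and the tensor product of $\cC$, and homomorphism spaces $\Hom_\fg(X,Y)\ot\K$. Its associator $(X\ot Y)\ot Z\to X\ot(Y\ot Z)$ is $\Phi(\Omega_{X,Y},\Omega_{Y,Z})$, and its braiding is $\tau e^{\pi i\hbar\Omega_{X,Y}}$.

\begin{theorem}\label{thm:equiv}
\begin{enumerate}
\item \textup{(\cite{KL}; see \cite{NT}.)} In the numerical case, let $v=e^{\pi i\hbar/D}$. There is a braided tensor equivalence from $\cC_\hbar$ to the category of finite dimensional $\U_\C$-modules, which sends the simple module of highest weight $\lambda$ to $\Delta(\lambda)$.
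\item \textup{(\cite{EK,G06,G07}; see \cite[\S2.4]{LZZ}.)} In the formal case, let $\U_q(\fg)$ be the Drinfeld--Jimbo quantum supergroup over $\C((t))$, with $q=e^{t/2}$. There is a fully faithful braided tensor functor $X\mapsto X_q$ from $\cC_\hbar$ to the category of finite dimensional $\U_q(\fg)$-modules, which preserves characters.
\end{enumerate}
\end{theorem}

\section{Invariant theory of the Casimir tensor}\label{sect:classical}

In this section $\fg$ is as in Section \ref{sect:Drinfeld}, and $V_1,\dots,V_k$ are nontrivial simple objects of $\cC$.

\subsection{The stabiliser}
Let $G=\prod_a{\rm GL}(V_a)$, an algebraic supergroup, and let $T\cong(\C^\times)^k$ be its subgroup of scalars. The action of $\fg$ gives an embedding $\rho:\fg\to\Lie G$. We may therefore regard $\Omega$ as an even element of the $G$-module
\[
E=\Lie G\ot\Lie G=\bigoplus_{a,b}\End_\C(V_a\ot V_b).
\]
Let $S\subseteq G$ be its stabiliser. Write $G_0$ and $S_0$ for the underlying algebraic groups, and $S_0^\circ$ for the identity component of $S_0$.

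\begin{lemma}\label{lem:stab}
We have $\Lie S=\rho(\fg)\oplus\Lie T$, and $S_0$ is reductive. The finite group $\Gamma:=S_0/S_0^\circ$ is the group of outer automorphisms of $\fg$ which preserve the form and the isomorphism class of each $V_a$. If $\deg w=\deg w'$, then
\[
\Hom_S(V_w,V_{w'})=\Hom_\fg(V_w,V_{w'})^\Gamma,
\]
and otherwise the left side is zero.
\end{lemma}
\begin{proof}
Both $\fg$ and $T$ fix $\Omega$. The tensor factors of $\Omega$ span $\rho(\fg)$, so $S$ normalises $\rho(\fg)$. An element of $\Lie S$ thus acts on $\fg$ by a derivation, which is inner. The centraliser of $\rho(\fg)$ in $\Lie G$ is $\Lie T$, since each $V_a$ is generated by a one dimensional highest weight space. This gives $\Lie S$. The group $S_0^\circ$ acts faithfully and semisimply on $\bigoplus V_a$, so it is reductive.

Similarly, the map $S_0\to{\rm Aut}(\fg)$ has kernel $T$, and takes $S_0^\circ$ onto the group of inner automorphisms. Its image consists of the automorphisms which preserve the form and the class of each $V_a$. This gives $\Gamma$. The last assertion follows, because $T$ acts on $V_w$ by the character $\deg w$.
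\end{proof}

For a Lie algebra, $\Gamma$ is the group defined in Section \ref{sect:qg}, with the same action.

\subsection{The orbit}
\begin{proposition}\label{prop:closed}
The map $\C[E]\to\C[G]^S$ induced by $g\mapsto g\Omega$ is surjective.
\end{proposition}
\begin{proof}
We first show that $G_0\Omega$ is closed. Let $Z$ be the centraliser of $S_0^\circ$ in $G_0$. By Luna's criterion \cite{Lun}, $G_0\Omega$ is closed if and only if $Z\Omega$ is closed. By the Hilbert--Mumford criterion \cite{Bi}, it is enough to show that every cocharacter $\gamma$ of $Z$ for which $\lim_{s\to0}\gamma(s)\Omega$ exists fixes $\Omega$.

The cocharacter $\gamma$ grades each $V_a$, and hence $\Lie G$, by $\fg_{\bar0}$-submodules. The subalgebra $\rho(\fg_{\bar0})$ has degree zero. For a simple $\fg_{\bar0}$-submodule $\fm\subseteq\fg_{\bar1}$, let $n(\fm)$ be the lowest degree in which $\rho|_\fm$ has a nonzero component. That component is injective, because $\fm$ is simple.

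If $\fg_{\bar1}$ is simple, the part of $\Omega$ in $\fg_{\bar1}\ot\fg_{\bar1}$ has a nonzero component of degree $2n(\fg_{\bar1})$. The existence of the limit forces $n(\fg_{\bar1})\ge0$.

If $\fg_{\bar1}=\fg_+\oplus\fg_-$, the part of $\Omega$ in $\fg_+\ot\fg_-$ is an eigencomponent for ${\rm ad}\,d\ot1$, which commutes with $\gamma$. So this part has a limit, and $n(\fg_+)+n(\fg_-)\ge0$. The eigenvalues of $d$ on $V_a$ lie in one coset of $\Z$. Hence, modulo $\Lie T$, $\rho(d)$ is the derivative of a central cocharacter of $S_0^\circ$. Multiplying $\gamma$ by its $j$-th power leaves $\gamma(s)\Omega$ unchanged and adds $\pm j$ to $n(\fg_\pm)$. We may therefore assume that $n(\fg_+)=0$, and then $n(\fg_-)\ge0$.

In all cases, including $\fg_{\bar1}=0$, the action of $\fg$ does not lower degrees. Since $V_a$ is simple, it lies in a single degree. Thus $\gamma$ takes values in $T$ and fixes $\Omega$.

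By \cite{MZ}, the quotient $G/S$ is a superscheme of finite type with reduced scheme $G_0/S_0$. It is affine since $G_0/S_0$ is, and its coordinate ring is $\C[G]^S$. We have just shown that $\C[E]$ surjects onto the quotient of this ring by its nilradical. The nilradical is finitely generated, so $\C[G]^S$ is a finite $\C[E]$-module. As $G/S\to E$ is a monomorphism, each of its fibres over a closed point is empty or a reduced point. Nakayama's lemma now gives the surjectivity.
\end{proof}

\subsection{Chord diagrams}
\begin{definition}
Let $\Ch(w,w')\subseteq\Hom_\fg(V_w,V_{w'})$ be the smallest linear subcategory, closed under the ordinary tensor product, which contains the flips, the ordinary evaluations and coevaluations, and the operators $\Omega_{V_a,V_b}$.
\end{definition}

Its elements are the linear combinations of values of chord diagrams. It contains $\Omega_{V_w,V_{w'}}$ for all words $w$ and $w'$.

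\begin{theorem}\label{thm:chord}
We have $\Ch(w,w')\subseteq\Hom_S(V_w,V_{w'})$, and $\Ch(w,w')$ contains every $S$-homomorphism which factors through a projective object of $\cC$. In particular equality holds if some letter of $w$ or $w'$ has a typical colour.
\end{theorem}
\begin{proof}
The inclusion holds because the generators of $\Ch$ are $S$-invariant. For the converse we extend $\Ch$ to the summands of the $V_w$ cut out by Young symmetrisers and their duals.

Let $M$ be such a summand which is projective as a $G$-module. We claim that every $S$-homomorphism $h:M\to\one$ lies in $\Ch$. By Frobenius reciprocity, $h$ is a $G$-homomorphism $M\to\C[G]^S$ followed by evaluation at the identity. By Proposition \ref{prop:closed} and projectivity, this $G$-homomorphism lifts to $\C[E]$. Hence $h$ is a finite sum of composites
\[
M\longrightarrow(E^*)^{\ot n}\xrightarrow{\ \Omega^{\ot n}\ }\one,
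\]
where the first arrow is a $G$-homomorphism. Now $E^*$ is a direct sum of modules $V_u$. By the FFT for the general linear supergroup \cite{BR,Se}, the first arrow is built from flips, evaluations and coevaluations. This proves the claim.

If $V_a$ has dimension $(m|n)$, let $P_a\subseteq V_a^{\ot mn}$ be the image of the Young symmetriser of the rectangle with $m$ rows and $n$ columns. If $mn=0$ this is the trivial module, and ${\rm GL}(V_a)$ is reductive. Otherwise it is the simple module of highest weight $(n,\dots,n\,|\,0,\dots,0)$, which is typical. So $P=\bigotimes_aP_a$ is a nonzero projective $G$-module.

By duality, it remains to treat an $S$-homomorphism $f:V_w\to\one$ which factors through a projective object of $\cC$. The evaluation ${\rm ev}:P^*\ot P\to\one$ is surjective, so $f={\rm ev}\circ h$ for some $\fg$-homomorphism $h:V_w\to P^*\ot P$. Averaging over the reductive group $S_0$, we may assume that $h$ is an $S$-homomorphism. Then $h$ corresponds by duality to an $S$-homomorphism $V_w\ot(P^*\ot P)^*\to\one$, whose source is a projective $G$-module. By the claim, $h$ lies in $\Ch$, and so does $f$.
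\end{proof}

\section{Invariant theory over the Laurent series ring and over $\C$}\label{sect:KZ}

\subsection{The monodromy algebra}
\begin{lemma}\label{lem:monodromy}
Let $A$ and $B$ be operators on a finite dimensional complex vector space, and let $\cA$ be the unital algebra they generate. In the numerical case, assume that $A$, $B$ and $A+B$ have rational eigenvalues. Then $\Phi=\Phi(A,B)$ is a unit of $\cA\ot\K$, and the unital $\K$-algebra $\cM$ generated by
\[
e^{2\pi i\hbar A}\quad\text{and}\quad\Phi^{-1}e^{2\pi i\hbar B}\Phi
\]
is equal to $\cA\ot\K$.
\end{lemma}
\begin{proof}
In the formal case $\Phi\in1+t\cA[[t]]$. The elements $t^{-1}(e^{tA}-1)$ and $t^{-1}(\Phi^{-1}e^{tB}\Phi-1)$ of $\cM$ lie in $\cA[[t]]$, and reduce to $A$ and $B$ modulo $t$. By Nakayama's lemma they generate $\cA[[t]]$ over $\C[[t]]$.

Consider the numerical case. Regard \eqref{eq:KZ} as a logarithmic connection on the trivial bundle over $\mathbb P^1$ with fibre $\cA$, where $A$ and $B$ act by left multiplication. At $0$, $1$ and $\infty$, put $C=A$, $B$ and $-A-B$ respectively. No two eigenvalues of $\hbar C$ differ by a nonzero integer. This has two consequences. First, in a local coordinate $u$ there is a fundamental solution $H(u)u^{\hbar C}$, where $H$ is holomorphic with values in $\cA$ and $H(0)=1$. Second, $C$ is a polynomial in $e^{2\pi i\hbar C}$. The first shows that $\Phi$ is a unit of $\cA$, so $\cM\subseteq\cA$.

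The horizontal sections are the functions $F_0(z)x$ with $x\in\cA$. The monodromies about $0$ and $1$ multiply $x$ on the left by the two generators of $\cM$. Hence the spaces $F_0(z)\cM$ form a horizontal subbundle $\mathcal E$ over $\C\setminus\{0,1\}$.

Near a singular point, $\mathcal E$ has the form $H(u)u^{\hbar C}L$, for a subspace $L\subseteq\cA$ stable under $e^{2\pi i\hbar C}$. Then $L$ is stable under $C$, so $\mathcal E=H(u)L$. Thus $\mathcal E$ extends to a holomorphic subbundle over $\mathbb P^1$, preserved by the connection, and its fibre at $0$ is $\cM$. By the residue formula,
\[
\deg\mathcal E=\hbar\sum_{0,1,\infty}{\rm tr}(C|_L)\in\hbar\Q\cap\Z=\{0\}.
\]
A subbundle of degree zero in a trivial bundle over $\mathbb P^1$ is constant, since its Pl\"ucker map has degree zero. Therefore the constant subspace $\cM$ is preserved by the connection, and so by $A$ and $B$. As $1\in\cM$, we obtain $\cM=\cA$.
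\end{proof}

\subsection{Ribbon graphs and chord diagrams}
Let $V_1,\dots,V_k$ be as in Section \ref{sect:classical}. Let $\cT_\hbar$ be the subcategory of $\cC_\hbar$ generated, as in Section \ref{sect:ribbon}, by the associators, the braidings and the duality maps. The duality maps are nonzero multiples of the ordinary ones, as they lie in the same one dimensional spaces.

\begin{proposition}\label{prop:transfer}
In both the formal and the numerical case, and for any bracketings of $w$ and $w'$, we have $\cT_\hbar(w,w')=\Ch(w,w')\ot\K$.
\end{proposition}
\begin{proof}
The generators of $\cT_\hbar$ lie in $\Ch\ot\K$, by Lemma \ref{lem:monodromy} in the case of the associators. This gives one inclusion.

Let $X$, $Y$ and $Z$ be modules attached to bracketed words. Put $A=\Omega_{X,Y}$ and $B=\Omega_{Y,Z}$. Note that $A+B$ is conjugate to $\Omega_{Y,X\ot Z}$, so its eigenvalues are rational in the numerical case. The endomorphisms of $(X\ot Y)\ot Z$ in $\cT_\hbar$ include the double braiding of $X$ with $Y$, which is $e^{2\pi i\hbar A}$. They also include the double braiding of $Y$ with $Z$, conjugated by the associator, which is $\Phi^{-1}e^{2\pi i\hbar B}\Phi$. By Lemma \ref{lem:monodromy} they include $A$ and $\Phi^{\pm1}$.

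Composing the associator with $\Phi^{-1}$, we see that the identity linear map $(X\ot Y)\ot Z\to X\ot(Y\ot Z)$ belongs to $\cT_\hbar$. The same holds for its inverse. So $\cT_\hbar(w,w')$, as a space of linear maps, is independent of the bracketings, and $\cT_\hbar$ is closed under the ordinary tensor product. Taking $Z=\one$ shows that it contains $\Omega_{X,Y}$. It then contains $e^{-\pi i\hbar\Omega_{X,Y}}$, and hence the flip. Thus it contains all the generators of $\Ch$.
\end{proof}

\subsection{Quantum supergroups}
\begin{theorem}[FFT for typical modules of quantum supergroups]\label{thm:super}
Let $\fg$ be one of the Lie superalgebras \eqref{eq:list}, let $V_1,\dots,V_k$ be nontrivial finite dimensional simple modules, and let $\Gamma$ be as in Lemma \ref{lem:stab}. Put $\K=\C((t))$, and let $\cT$ be the image of the functor on $\cH(\K)$ attached to the $\U_q(\fg)$-modules $(V_a)_q$. Let $\deg w=\deg w'$, and use Theorem \ref{thm:equiv} to identify
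\[
\Hom_{\U_q(\fg)}\big((V_w)_q,(V_{w'})_q\big)=\Hom_\fg(V_w,V_{w'})\ot\K .
\]
\begin{enumerate}
\item If some letter of $w$ or $w'$ has a typical colour, then $\cT(w,w')$ is the space of all $\Gamma$-invariant homomorphisms.
\item In general, $\cT(w,w')$ consists of $\Gamma$-invariant homomorphisms. It contains every element of $\Hom_\fg(V_w,V_{w'})^\Gamma$ which factors through a projective object of $\cC$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Section \ref{sect:ribbon} and Theorem \ref{thm:equiv}(2), $\cT$ is identified with $\cT_\hbar$. Now apply Proposition \ref{prop:transfer}, Theorem \ref{thm:chord} and Lemma \ref{lem:stab}.
\end{proof}

In particular, if $V$ is typical and is not isomorphic to any of its twists by outer automorphisms, then ribbon graphs span $\End_{\U_q(\fg)}(V_q^{\ot r})$ for every $r$.

\begin{remark}
Proposition \ref{prop:transfer} needs no typicality. For the natural module of $\osp_{m|2n}$, the tensor $\Omega$ is a nonzero multiple of the flip minus the contraction. By \cite{DLZ}, the ribbon graphs in $\End(V_q^{\ot r})$ therefore span exactly $\End_{{\rm OSp}_{m|2n}}(V^{\ot r})\ot\K$, for all $m$ and $r$. This is the answer anticipated for even $m$ in \cite[\S4.3]{LZZ}.
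\end{remark}

\subsection{Quantum groups away from roots of unity}
From now on $\fg$ is a simple Lie algebra, and we use the notation of Section \ref{sect:qg}.

\begin{theorem}\label{thm:numerical}
If $\K=\C$ and $v$ is not a root of unity, then $\cT_\C=\Inv_\C$.
\end{theorem}
\begin{proof}
Let $\deg w=\deg w'$. Write $v=e^{\pi i\hbar/D}$, so that $\hbar\notin\Q$. By Theorem \ref{thm:equiv}(1), Proposition \ref{prop:transfer}, Theorem \ref{thm:chord} and Lemma \ref{lem:stab}, the dimension of $\cT_\C(w,w')$ equals that of the classical space $\Hom_\fg(V_w,V_{w'})^\Gamma$. The latter is $\Inv_\C(w,w')$ at $v=1$. Since $\cT_\C\subseteq\Inv_\C$, it suffices to show that $\dim\Inv_\C(w,w')$ is the same at all points $v=\zeta$ where $\zeta$ is $1$ or is not a root of unity.

Let $\mathcal O$ be the local ring of $\C[v]$ at such a point. By (A2) of the appendix and Nakayama's lemma, $\Delta(\lambda_a)\cong\nabla(\lambda_a)$ over $\mathcal O$. By (A3) and (A4), $\Hom_{\U_{\mathcal O}}(V_w,V_{w'})$ is free and commutes with base change. The same is true of its direct summand of $\Gamma$-invariants. So the dimension at $\zeta$ equals the dimension over $\C(v)$.
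\end{proof}

\section{Invariant theory at roots of unity and in positive characteristic}\label{sect:integral}

For any one pair of words, Theorem \ref{thm:numerical} implies the FFT at all but finitely many complex values of $q$. We must show that a single finite set of exceptions serves for all words.

\subsection{Cyclotomic localisations}
A \emph{cyclotomic localisation} is a ring $R=\Z[v^{\pm1}][1/f]$, where $f$ is a nonzero integer times a product of cyclotomic polynomials in $v$. To \emph{enlarge} $R$ is to invert one more element of this form. Each $\zeta\in\C^\times$ which is not a root of unity defines a homomorphism $R\to\C$.

\begin{lemma}\label{lem:enlarge}
A finitely generated $R$-module whose fibres at all such $\zeta$ vanish becomes zero after enlarging $R$.
\end{lemma}
\begin{proof}
After tensoring with $\Q$, it is a finitely generated module over a principal ideal domain, supported at roots of unity. So it is killed by a product of cyclotomic polynomials. A nonzero integer multiple of that product kills the original module.
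\end{proof}

Let $L\subseteq\Lambda$ be the lattice generated by the weights of the $V_a$. It contains the roots, and the monoid $L^+=L\cap\Lambda^+$ is finitely generated. Choose a list $\omega_1,\dots,\omega_s$ of nonzero generators which begins with $\lambda_1,\dots,\lambda_k,\lambda_1^*,\dots,\lambda_k^*$; repetitions are allowed. Let $W_i=\Delta(\omega_i)$ over $R$. By Lemma \ref{lem:enlarge} and (A2), we may choose $R$ so that the canonical maps $\Delta(\omega_i)\to\nabla(\omega_i)$ are isomorphisms. The first $2k$ modules $W_i$ are then the $V_a$ and $V_a^*$.

For a sequence $I=(i_1,\dots,i_n)$, put
\[
W_I=W_{i_1}\ot\dots\ot W_{i_n},\qquad|I|=\omega_{i_1}+\dots+\omega_{i_n},
\]
and let $\xi_I\in W_I$ be the tensor product of the highest weight vectors. By (A4), $W_I$ has both a $\Delta$-filtration and a $\nabla$-filtration. The vector $\xi_I$ generates a submodule $\Delta(|I|)$, and the quotient has a $\Delta$-filtration. Dually, there is a surjection $\pi_I:W_I\to\nabla(|I|)$ with $\pi_I(\xi_I)=\xi_{|I|}$, whose kernel has a $\nabla$-filtration. By (A3), homomorphisms between the $W_I$ commute with base change.

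Classically, $\bigoplus V_a$ is a faithful module for the simple group with character lattice $L$. So the simple module with highest weight $\omega_i$ occurs in $V_{u_i}$ for some word $u_i$. By (A2) the same is true whenever $v$ is a complex number other than a root of unity. Apply Lemma \ref{lem:enlarge} to the cokernel of the composition map
\[
\Hom(V_{u_i},W_i)\ot\Hom(W_i,V_{u_i})\longrightarrow\End(W_i).
\]
After enlarging $R$, we may thus assume that
\begin{equation}\label{eq:summand}
\text{${\rm id}_{W_i}$ is a finite sum of maps which factor through $V_{u_i}$.}
\end{equation}
We also assume that $|\Gamma|!$ is invertible in $R$.

\subsection{Finite generation}
A vector is \emph{singular} if it is killed by all divided powers $e_i^{(n)}$, $n\ge1$, of the raising generators.

\begin{proposition}\label{prop:ladders}
There is a finite set $\Sigma$ of homomorphisms between the modules $W_I$ with the following property. Let $\cD$ be the category generated by $\Sigma$ under composition, tensor products and $R$-linear combinations. Then for all $I$ and $J$, every singular vector of weight $|I|$ in $W_J$ has the form $\varphi(\xi_I)$ with $\varphi\in\cD(W_I,W_J)$.
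\end{proposition}
\begin{proof}
\emph{Step 1.} If $|I|=|J|$, then by (A3) the inclusion $\Delta(|I|)\to W_J$ extends to $W_I$. So there is a homomorphism $W_I\to W_J$ which sends $\xi_I$ to $\xi_J$. Call such a homomorphism \emph{neutral}. A finitely generated commutative monoid is finitely presented \cite{Re}. Choose a finite presentation of $L^+$ on the generators $\omega_i$, including the commutation relations. For each relation, put into $\Sigma$ one neutral homomorphism in each direction. Then $\cD$ contains a neutral homomorphism $W_I\to W_J$ whenever $|I|=|J|$.

\emph{Step 2.} We add finitely many elements to $\Sigma$ to obtain the following property.
\begin{itemize}
\item[$(*)$] For all $I$, $K$ and $j$, and each singular vector $x\in\nabla(|K|)\ot W_j$ of weight $|I|$, there is $\psi\in\cD(W_I,W_K\ot W_j)$ with $(\pi_K\ot1)\psi(\xi_I)=x$.
\end{itemize}
Fix $j$ and a weight $\mu$ of $W_j$; there are finitely many such pairs. For $\nu\in L^+$, let $x\in\nabla(\nu)\ot W_j$ be singular of weight $\nu+\mu$. Write
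\[
x=\xi_\nu\ot z+(\text{terms whose first factor has weight less than }\nu),
\]
and call $z\in(W_j)_\mu$ the leading coefficient of $x$. It determines $x$. Indeed, if $x\ne0$, take a nonzero component of $x$ whose first factor has maximal weight. The coproduct formula shows that this component is killed by all $e_i^{(n)}\ot1$, so by (A1) its first factor has weight $\nu$.

Let $Z_\nu\subseteq(W_j)_\mu$ be the module of all leading coefficients. For $\nu'\in L^+$, the vector $\xi_{\nu'}\ot x$ is singular. Its image under the canonical map $\nabla(\nu')\ot\nabla(\nu)\to\nabla(\nu'+\nu)$ has the same leading coefficient as $x$. Hence $Z_\nu\subseteq Z_{\nu'+\nu}$, and
\[
\bigoplus_{\nu\in L^+}Z_\nu e^\nu\subseteq(W_j)_\mu\ot_RR[L^+]
\]
is a submodule over the monoid ring $R[L^+]$. This ring is noetherian, so the submodule has finitely many nonzero homogeneous generators $z_0e^{\nu_0}$.

For each generator, let $x_0$ be the singular vector with leading coefficient $z_0$. Since $\nabla(\nu_0)\ot W_j$ has a $\nabla$-filtration, the weight $\nu_0+\mu$ of $x_0$ is dominant, and it lies in $L$. Choose $K_0$ and $I_0$ with $|K_0|=\nu_0$ and $|I_0|=\nu_0+\mu$. By (A3) and (A4), the map $\Delta(|I_0|)\to\nabla(\nu_0)\ot W_j$ defined by $x_0$ lifts to $W_{K_0}\ot W_j$. By (A3) again, the lift extends to a map
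\[
\psi_0:W_{I_0}\longrightarrow W_{K_0}\ot W_j .
\]
Put all these maps $\psi_0$ into $\Sigma$.

To verify $(*)$, let $\nu=|K|$ and $\mu=|I|-\nu$. If $\mu$ is not a weight of $W_j$, then $x=0$. Otherwise, by linearity, we may assume that the leading coefficient of $x$ is a generator $z_0$, with $\nu-\nu_0\in L^+$. Choose $K'$ with $|K'|=\nu-\nu_0$, and let $\psi$ be the composite
\[
W_I\longrightarrow W_{K'}\ot W_{I_0}\xrightarrow{1\ot\psi_0}W_{K'}\ot W_{K_0}\ot W_j\longrightarrow W_K\ot W_j ,
\]
where the outer arrows come from neutral homomorphisms in $\cD$. The singular vector $(\pi_K\ot1)\psi(\xi_I)$ has leading coefficient $z_0$, so it equals $x$.

\emph{Step 3.} We prove the proposition by induction on the length of $J$, the case of length zero being trivial. Write $W_J=Y\ot W_j$. Fix a total order $\preceq$ on weights which refines the dominance order. By (A4), $Y$ has a finite filtration by submodules $Y_{\preceq\nu}$, in which $Y_{\preceq\nu}/Y_{\prec\nu}$ is a direct sum of copies of $\nabla(\nu)$.

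Let $y\in Y_{\preceq\nu}\ot W_j$ be singular of weight $|I|$. Its image in $(Y_{\preceq\nu}/Y_{\prec\nu})\ot W_j$ has components $x_b\in\nabla(\nu)\ot W_j$, one for each copy of $\nabla(\nu)$, and these are singular. Choose $K$ with $|K|=\nu$, and let $\psi_b$ be given by $(*)$ for $x_b$.

By (A3), the highest weight vector of the $b$-th copy lifts to a singular vector $y_b\in Y_{\preceq\nu}$. By the induction hypothesis, $y_b=\varphi_b(\xi_K)$ for some $\varphi_b\in\cD(W_K,Y)$. By (A1), there is no nonzero map $W_K\to\nabla(\nu')$ with $\nu'\succ\nu$. Hence $\varphi_b$ takes values in $Y_{\preceq\nu}$. Also by (A1), the induced map to $Y_{\preceq\nu}/Y_{\prec\nu}$ is $\pi_K$ followed by the inclusion of the $b$-th copy. Therefore
\[
y-\sum_b(\varphi_b\ot1)\psi_b(\xi_I)
\]
is a singular vector in $Y_{\prec\nu}\ot W_j$. Descending through the filtration completes the proof.
\end{proof}

\begin{proposition}\label{prop:finite}
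There is a finite set $\cU$ of words of degree zero with the following property. For every word $w$, the $R$-module $\Inv_R(\emptyset,w)$ is spanned by the maps
\begin{equation}\label{eq:form}
\cF(\theta)\circ(f_1\ot\dots\ot f_n),
\end{equation}
where $\theta$ is a ribbon graph, $f_j\in\Inv_R(\emptyset,w_j)$ and $w_j\in\cU$.
\end{proposition}
\begin{proof}
We may assume that $\deg w=0$. By Proposition \ref{prop:ladders} with $I$ empty, every homomorphism $\one\to V_w$ lies in $\cD$. Insert \eqref{eq:summand} at each intermediate tensor factor $W_i$ with $i>2k$. This expresses the homomorphism through compositions and tensor products of a fixed finite set of homomorphisms between modules $V_u$. By duality, each of these can be replaced by a homomorphism $f:\one\to V_u$ together with ribbon graphs.

By naturality of the braiding, $1_X\ot f$ is $f\ot1_X$ followed by a braid. So each such $f$ can be moved to the beginning of the composite. It follows that $\Hom(\one,V_w)$ is spanned by maps \eqref{eq:form}, where the $w_j$ lie in a finite set $\cU$ independent of $w$, and $f_j\in\Hom(\one,V_{w_j})$. For the same reason, the $f_j$ may be permuted at the cost of changing $\theta$. We now improve $\cU$ twice.

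Ribbon graphs preserve degree, so $\sum_j\deg w_j=0$. By Gordan's lemma, the monoid of solutions of $\sum_{u\in\cU}n_u\deg u=0$ in nonnegative integers $n_u$ is finitely generated. So the $w_j$ can be grouped into blocks of degree zero and bounded length. Replacing $\cU$ by the set of these blocks, we may assume that its words have degree zero.

Put $M_j=\Hom(\one,V_{w_j})$, a free $R$-module with an action of $\Gamma$. Since $\cF(\theta)$ is $\Gamma$-invariant, averaging shows that $\Inv_R(\emptyset,w)$ is spanned by the maps $\cF(\theta)\circ f$ with $f\in(M_1\ot\dots\ot M_n)^\Gamma$. As $|\Gamma|!$ is invertible, Noether's bound \cite{No} says that the $\Gamma$-invariants in the symmetric algebra of $\bigoplus M_j$ are generated in degrees at most $|\Gamma|$. Take the multilinear component. It shows that $f$ is a sum of permuted tensor products of invariants, each involving at most $|\Gamma|$ of the $M_j$. Replacing $\cU$ by the set of concatenations of at most $|\Gamma|$ of its words finishes the proof.
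\end{proof}

\subsection{The first fundamental theorem}
\begin{theorem}[FFT for quantum groups]\label{thm:main}
Let $\fg$ be a simple Lie algebra, let $\lambda_1,\dots,\lambda_k$ be nonzero dominant weights, and let $\Gamma$ be the group of diagram automorphisms fixing all of them. There is an integer $N$ with the following property. Let $\K$ be a field of characteristic $0$ or greater than $N$. Let $v\in\K^\times$, and suppose that $q=v^D$ satisfies $q^j\ne1$ for $1\le j\le N$. Then for all words $w$ and $w'$ of the same degree, the map
\[
\cF:\Hom_{\cH(\K)}(w,w')\longrightarrow\Hom_{\U_\K}(V_w,V_{w'})^\Gamma
\]
is surjective.
\end{theorem}
\begin{proof}
Since $|\Gamma|$ is invertible in $R$, the modules $\Inv_R(w,w')$ commute with base change. For $u\in\cU$, consider the finitely generated $R$-module
\[
\Inv_R(\emptyset,u)/\cT_R(\emptyset,u).
\]
By Theorem \ref{thm:numerical}, its fibre vanishes at every complex $\zeta$ which is not a root of unity. As $\cU$ is finite, Lemma \ref{lem:enlarge} lets us enlarge $R$ so that all these modules are zero. Then every $f_j$ in \eqref{eq:form} lies in $\cT_R$. So $\Inv_R(\emptyset,w)=\cT_R(\emptyset,w)$ for all $w$, and $\Inv_R=\cT_R$ by duality.

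Write $R=\Z[v^{\pm1}][1/f]$. Let $N$ be an upper bound for the primes dividing the integer factor of $f$, and for the orders of its cyclotomic factors. If $\K$ and $v$ are as in the statement, then $f(v)\ne0$ in $\K$. The theorem follows by base change along $R\to\K$.
\end{proof}

\begin{remark}
Some values of $q$ must be excluded. At $v=1$ the braiding is the flip, and ribbon graphs give only the invariants of $\prod_a{\rm GL}(V_a)$.
\end{remark}

\section{Braids, link invariants and skein modules}\label{sect:appl}

In this section $\K$ and $v$ satisfy the hypotheses of Theorem \ref{thm:main}.

\subsection{Braids}
\begin{corollary}
Let $k=1$ and $V=V_1$. Then $\End_{\U_\K}(V^{\ot r})^\Gamma$ is spanned by the partial quantum traces, over the last $s$ factors, of the operators by which braids act on $V^{\ot(r+s)}$, for $s\ge0$.
\end{corollary}
\begin{proof}
By the relative form of Alexander's theorem \cite{LR}, an oriented tangle whose source and target both consist of $r$ letters $1^+$ is isotopic to a partial closure of a braid. A change of framing multiplies its image by a nonzero scalar. Now apply Theorem \ref{thm:main}.
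\end{proof}

\subsection{Relations}
Let $J$ be the invariant of coloured framed links defined by $\cF$, extended linearly. For an endomorphism $x$ in $\cH(\K)$, let $\widehat x$ be its closure.

\begin{corollary}
Let $\K=\C$, and suppose that $v$ is not a root of unity. A linear combination $x$ of ribbon graphs from $w$ to $w'$ satisfies $\cF(x)=0$ if and only if $J(\widehat{yx})=0$ for all ribbon graphs $y$ from $w'$ to $w$. Consequently the link invariant $J$ determines the ribbon category $\Inv_\C$.
\end{corollary}
\begin{proof}
The module category is semisimple, and its simple objects have nonzero quantum dimension. So the quantum trace pairs $\Hom(V_w,V_{w'})$ perfectly with $\Hom(V_{w'},V_w)$. This pairing is $\Gamma$-invariant, so it remains perfect on the $\Gamma$-invariants. These are spanned by ribbon graphs, and the quantum trace of $\cF(yx)$ is $J(\widehat{yx})$.
\end{proof}

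\subsection{Skein modules}
Let $M$ be a connected oriented $3$-manifold. Its skein module $\Sk(M)$ is spanned by closed ribbon graphs in $M$, now with coupons, which are labelled by homomorphisms between the modules $V_w$. The relations are those which hold in the module category inside a ball. The group $\Gamma$ acts on $\Sk(M)$ through the labels.

Suppose that $\K=\C$ and $v$ is not a root of unity. Then every finite dimensional module with weights in $L$ is a summand of a direct sum of modules $V_w$. So $\Sk(M)$ is the usual skein module of the simple algebraic group with character lattice $L$. Every simple algebraic group arises in this way with $\Gamma$ trivial, for instance by taking as colours a set of generators of $L^+$.

\begin{corollary}\label{cor:skein}
The space $\Sk(M)^\Gamma$ is spanned by framed oriented links coloured by $V_1,\dots,V_k$. If $\Gamma$ is trivial, these links span $\Sk(M)$.
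\end{corollary}
\begin{proof}
Given a closed ribbon graph, move all its coupons into one ball, and merge them into a single coupon $f:\one\to V_w$. Every arc outside the ball has both its ends on this coupon, so $\deg w=0$. Averaging the graph over $\Gamma$ replaces $f$ by an element of $\Inv_\K(\emptyset,w)$. By Theorem \ref{thm:main}, this is a linear combination of ribbon graphs without coupons.
\end{proof}

\begin{remark}
For $E_8$, Corollary \ref{cor:skein} says that links coloured by any one nontrivial simple module span every skein module. At $q=1$ this fails even if all colours are allowed. There the skein module of a handlebody is the coordinate ring of the character variety of a free group, and links give products of traces. Traces do not separate the points of this variety in large genus, because some finite group has two homomorphisms to $E_8$ which are conjugate element by element but are not conjugate \cite{La}.
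\end{remark}

\appendix
\section{Weyl filtrations}

The facts below are standard; see \cite{APW}, \cite[Chapters 27 and 31]{Lus} and \cite{AST}. Let $\K$ be a noetherian $\Z[v^{\pm1}]$-algebra. A $\Delta$-filtration is a finite filtration whose quotients are Weyl modules, and a $\nabla$-filtration is defined similarly.

\begin{enumerate}
\item[(A1)] The modules $\Delta(\lambda)$ and $\nabla(\lambda)\cong\Delta(\lambda^*)^*$ are free over $\K$, have Weyl's character, and commute with base change. We write $\xi_\lambda$ for the highest weight vector of either. Homomorphisms $\Delta(\lambda)\to Y$ correspond to singular vectors of weight $\lambda$ in $Y$. The singular vectors of $\nabla(\lambda)$ are the multiples of $\xi_\lambda$. Hence a homomorphism $Y\to\nabla(\lambda)$ is determined by its restriction to the weight space $Y_\lambda$.

\item[(A2)] If $\K=\C$, and $v$ is $1$ or is not a root of unity, then finite dimensional modules are semisimple. The canonical map $\Delta(\lambda)\to\nabla(\lambda)$ is then an isomorphism of simple modules.

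\item[(A3)] We have $\Ext^1(\Delta(\lambda),\nabla(\mu))=0$, and $\Hom(\Delta(\lambda),\nabla(\mu))$ is $\K$ if $\lambda=\mu$ and zero otherwise. Hence, if $Y$ has a $\Delta$-filtration and $Y'$ has a $\nabla$-filtration, then $\Ext^1(Y,Y')=0$. Moreover $\Hom(Y,Y')$ is free of finite rank and commutes with base change.

\item[(A4)] A tensor product of Weyl modules has a $\Delta$-filtration. It can be chosen so that the highest weights weakly decrease from the bottom to the top, in any given total order refining dominance. Dually, a tensor product of dual Weyl modules has a $\nabla$-filtration in which the highest weights weakly increase from the bottom to the top.
\end{enumerate}

\end{document}
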